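\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title[The Cahn-Hilliard equation with nonsmooth potentials]
{Attractors for the Cahn-Hilliard equation with nonsmooth potentials and dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
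We construct exponential attractors for the Cahn-Hilliard equation with dynamic or Neumann boundary conditions, in any space dimension $d\ge2$, when the bulk and surface potentials are arbitrary semiconvex functions on $[-1,1]$. The double obstacle potential is included. We bound the fractal dimension of the global attractor by a Kaplan-Yorke formula which does not involve the convex parts of the potentials and which, in large domains, is optimal up to a factor smaller than $e$. We also obtain exponential attractors which are H\"older continuous in the deep quench limit. The main tool is an entropy estimate which replaces volume contraction and requires no differentiability of the semigroup.
\end{abstract}

\maketitle

\section{Introduction}

The Cahn-Hilliard system
\begin{equation}\label{0.ch}
\begin{cases}
\Dt u=\Delta\mu,\\
\mu=-\Delta u+F'(u)-\lambda u,\quad \lambda\ge0,
\end{cases}
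\end{equation}
models the demixing of a binary mixture which fills a bounded domain $\Omega\subset\R^d$, see \cite{CH}. The unknown $u\in[-1,1]$ is the difference of the two concentrations and $\mu$ is the chemical potential. The convex function $F$ accounts for the entropy of mixing. At a rescaled temperature $\theta>0$, it is given by
\begin{equation}\label{0.log}
F_\theta(z)=\theta\big((1+z)\ln(1+z)+(1-z)\ln(1-z)\big),\quad |z|\le1,
\end{equation}
and by $+\infty$ for $|z|>1$. In the deep quench limit $\theta\to0$, only the constraint $|u|\le1$ survives. This is the double obstacle potential, for which \eqref{0.ch} becomes a variational inequality, see \cite{BE}.

On the wall $\Gamma=\partial\Omega$, one prescribes $\partial_n\mu=0$ and either $\partial_nu=0$ or, when the wall interacts with the mixture (see \cite{FMD}), a dynamic boundary condition
\begin{equation}\label{0.dyn}
\sigma\Dt u-\kappa\Delta_\Gamma u+\partial_nu+G'(u)-\ell u=0,\quad \sigma,\kappa,\ell\ge0,
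\end{equation}
in which the surface potential is again split into a convex part $G$ and a concave quadratic part.

Exponential attractors were constructed in \cite{MZ1} for singular potentials with Neumann conditions and in \cite{MZ2} for regular potentials with condition \eqref{0.dyn}. For singular potentials combined with \eqref{0.dyn}, well-posedness, global attractors and convergence to equilibria have been studied under sign or domination conditions on the surface potential, see \cite{CGS}, \cite{FW}, \cite{GMS1}, \cite{GMS2} and the survey \cite{Wu}.

Our starting point is the paper \cite{MZ} of Miranville and Zelik, where no such condition is needed. They introduce variational solutions and prove (\cite[Theorem 5.2]{MZ}) that the resulting semigroup has an exponential attractor, bounded in $C^\alpha$ for $\alpha<1/4$. They assume that $d=3$, $\sigma=\kappa=1$, the surface potential is regular, $F\in C^3((-1,1))$, $zF'''(z)\ge0$, and both $F'$ and $F''$ blow up at $\pm1$. Their proof uses parabolic smoothing where $u$ is far from $\pm1$ and the largeness of $F''$ elsewhere. It therefore does not apply to the obstacle potential, and the bounds that it gives depend on $F$.

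The obstruction is a general one. The best dimension estimates come from the contraction of volumes, which needs a (quasi)differentiable semigroup, see \cite{CI}, \cite{DO} and \cite{T}. The other standard methods need a smoothing or squeezing property for differences of solutions, and hence some control of the difference of the nonlinear terms, see \cite{EFNT}, \cite{MP} and \cite{Z}. For second-order equations with a multivalued monotone term, such a control can sometimes be drawn from the Kato inequality. In this way, Segatti and Zelik \cite{SZ} treated reaction-diffusion systems constrained to a smooth convex set or to a simplex, leaving general convex sets open. More recently, Pra\v z\'ak, Priyasad and Zelina \cite{PPZ} obtained a bound of order $\lambda^d\ln^2\lambda$ for scalar equations with a maximal monotone term, and left open the gap between this bound and the classical order $\lambda^{d/2}$. These $L^1$-arguments are not available for the fourth-order system \eqref{0.ch}. As far as we know, the finite-dimensionality of its attractor in the obstacle case has remained open, even for Neumann conditions.

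In this paper, we show that no control of the nonlinear terms is needed beyond monotonicity. The difference $v$ of two solutions always satisfies
\begin{equation}\label{0.dif}
\frac12\frac d{dt}\|v\|_H^2+a(v,v)\le0,
\end{equation}
where $H$ is a suitable Hilbert space and $a$ is the quadratic form of the linear part of the problem. Let $\nu_1\le\nu_2\le\dots$ be the eigenvalues of $a$ in $H$ and let $q\ge0$ be the largest integer such that $\nu_1+\dots+\nu_q\le0$. We prove that \eqref{0.dif} alone implies that the global attractor $\A$ satisfies
\begin{equation}\label{0.KY}
\dim_f(\A,H)\le D:=q+\frac{|\nu_1+\dots+\nu_q|}{\nu_{q+1}}.
\end{equation}
This is the Kaplan-Yorke bound which volume contraction would give if the semigroup were differentiable.

Our main result, Theorem \ref{Th.main}, gives \eqref{0.KY} and an exponential attractor of dimension at most $D+1$, for all convex $F$ and $G$, all $\sigma,\kappa\ge0$ and all $d\ge2$. It contains \cite[Theorem 5.2]{MZ}, with the H\"older exponent improved to any $\alpha<1/2$. Since $D$ depends neither on $F$ and $G$ nor on the mass, the deep quench limit can be handled as well: Theorem \ref{Th.rob} provides exponential attractors for \eqref{0.log} which are H\"older continuous in $\theta\in[0,1]$. Moreover, in large domains,
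$$
D\le\Big(\frac{d+4}{d+2}\Big)^{d/2}W_d\,\lambda^{d/2}|\Omega|\,(1+o(1)),\qquad W_d:=(2\pi)^{-d}\,|\{\xi\in\R^d:|\xi|<1\}|,
$$
whereas the attractor of the obstacle problem with zero mass has dimension at least $W_d\lambda^{d/2}|\Omega|(1+o(1))$. For $d=3$, the two bounds differ by a factor smaller than $1.66$. The same method answers the two questions from \cite{SZ} and \cite{PPZ} mentioned above.

To prove \eqref{0.KY}, we follow finitely many trajectories, place a Gaussian of width $e^{-\gamma t}$ on each of them and differentiate the entropy of the mixture. This derivative is a combination, with nonnegative weights, of the derivatives of the squared mutual distances, so that \eqref{0.dif} can be inserted into it. The monotonicity of this entropy under contractions is due to Aishwarya and Li \cite{AL}, whose entropic Kneser-Poulsen theorem suggested our approach. The link between its derivative and the mean square estimation error goes back to Guo, Shamai and Verd\'u \cite{GSV}. Our contribution is to combine these facts with \eqref{0.dif} into a trace formula for covering numbers.

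Section \ref{s2} sets up the variational problem and collects estimates which are uniform with respect to the potentials. Section \ref{s3} deals with H\"older continuity. The abstract covering theorem is proved in Section \ref{s4}, which can be read independently. The attractors are constructed in Section \ref{s5}, and their dimension is estimated from both sides in Section \ref{s6}. The Appendix contains the computations on Gaussian mixtures and the application to reaction-diffusion problems.

\section{Variational solutions and uniform a priori estimates}\label{s2}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded smooth domain. We study the problem
\begin{equation}\label{1.main}
\begin{cases}
\Dt u=\Delta\mu,\quad \partial_n\mu|_\Gamma=0,\\
\mu\in-\Delta u+\partial F(u)-\lambda u+h_1,\\
\sigma\Dt\psi-\kappa\Delta_\Gamma\psi+\partial_nu+\partial G(\psi)-\ell\psi\ni h_2,\quad\psi:=u|_\Gamma,
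\end{cases}
\end{equation}
where $\lambda,\ell,\sigma,\kappa\ge0$, $h_1\in L^2(\Omega)$ and $h_2\in L^2(\Gamma)$. Our only assumption on the potentials is the following:
\begin{equation}\label{1.FG}
\begin{cases}
1.\ \ F,G:\R\to[0,+\infty]\text{ are convex and lower semicontinuous},\\
2.\ \ F,G<+\infty\text{ on }(-1,1),\quad F=G=+\infty\text{ outside }[-1,1].
\end{cases}
\end{equation}
Setting $G=+\infty$ outside $[-1,1]$ costs nothing, since the constraint $|u|\le1$ passes to the trace. The Neumann problem corresponds to $\sigma=\kappa=\ell=0$, $h_2=0$ and $G=0$ on $[-1,1]$.

The mean value $\langle u\rangle$ over $\Omega$ is conserved. We fix its value $c\in(-1,1)$ and a number $B$ such that
\begin{equation}\label{1.B}
F(c)+G(c)+\|h_1\|_\Omega+\|h_2\|_\Gamma\le B.
\end{equation}
The subscripts $\Omega$ and $\Gamma$ refer to norms and inner products in $L^2(\Omega)$ and $L^2(\Gamma)$. A constant is called {\it uniform} if it depends only on $\Omega$, $\lambda$, $\ell$, $\sigma$, $\kappa$, $B$ and on those of the exponents $\alpha$, $\beta$, $\gamma$ which occur in the statement.

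Let $H^{-1}(\Omega)$ be the space of functionals on $H^1(\Omega)$ which vanish on constants, with $\|v\|_{-1}^2:=(Av,v)_\Omega$, where $A$ is the inverse of the Neumann Laplacian $-\Delta$ on functions with zero mean. We set
\begin{align*}
H&:=H^{-1}(\Omega)\times L^2(\Gamma),&\|(v,\psi)\|_H^2&:=\|v\|_{-1}^2+\sigma\|\psi\|_\Gamma^2,\\
V&:=\{v\in H^1(\Omega):\ \langle v\rangle=0,\ \kappa v|_\Gamma\in H^1(\Gamma)\},&\|v\|_V^2&:=\|\nabla v\|_\Omega^2+\kappa\|\nabla_\Gamma v\|_\Gamma^2.
\end{align*}
A function in $H^1(\Omega)$ is identified with the pair formed by itself and its trace. The phase space is
$$
\Phi_c:=\{(u,\psi)\in L^\infty(\Omega)\times L^\infty(\Gamma):\ |u|\le1,\ |\psi|\le1,\ \langle u\rangle=c\}.
$$
It is a closed subset of the affine space $c+H$ and its diameter is bounded by a uniform constant. If $\sigma=0$, the second component is dropped from $H$ and $\Phi_c$. We usually write $u$ for the pair $(u,\psi)$.

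Every pair $(u,\psi)\in L^2(\Omega)\times L^2(\Gamma)$ is the limit in this space of functions $u_j\in C^\infty(\overline\Omega)$, which can be chosen with $|u_j|\le1$ if $|u|,|\psi|\le1$: one smooths both components and glues them in a thin boundary layer. In particular, the compact embedding $V\subset H$ is dense.

The linear part of \eqref{1.main} is described by the form
\begin{equation}\label{1.a}
a(v,w):=(\nabla v,\nabla w)_\Omega+\kappa(\nabla_\Gamma v,\nabla_\Gamma w)_\Gamma-\lambda(v,w)_\Omega-\ell(v,w)_\Gamma.
\end{equation}
The interpolation and trace inequalities
\begin{equation}\label{1.int}
\|v\|_\Omega^2\le\|v\|_{-1}\|\nabla v\|_\Omega,\quad\|v\|_\Gamma^2\le C\|v\|_\Omega\|\nabla v\|_\Omega,\quad v\in V,
\end{equation}
give $a(v,v)\ge\frac12\|v\|_V^2-C\|v\|_H^2$ on $V$. Hence, there are an orthonormal basis $\{e_k\}\subset V$ of $H$ and numbers $\nu_1\le\nu_2\le\dots\to+\infty$ such that
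\begin{equation}\label{1.eig}
a(e_k,v)=\nu_k(e_k,v)_H,\quad a(v,v)=\sum_k\nu_k(v,e_k)_H^2,\quad v\in V.
\end{equation}
These eigenvalues depend only on $\Omega$, $\lambda$, $\ell$, $\sigma$ and $\kappa$. We put $K:=\max\{0,-\nu_1\}$.

The free energy of $u\in c+V$ is
$$
E(u):=\frac12a(u,u)+\Psi(u),\quad\Psi(u):=\int_\Omega(F(u)+h_1u)\,dx+\int_\Gamma(G(u)-h_2u)\,dS.
$$
Since $|u|\le1$ whenever $E(u)$ is finite, we have, with a uniform constant $C$,
\begin{equation}\label{1.coer}
E(u)\ge\frac12\|u-c\|_V^2+\int_\Omega F(u)\,dx+\int_\Gamma G(u)\,dS-C.
\end{equation}

The boundary condition in \eqref{1.main} is delicate even for regular surface potentials, see \cite[Example 6.2]{MZ}. Following \cite{MZ}, we understand the problem as a variational inequality.

\begin{definition}\label{Def.var}
A function $u\in C([0,\infty),c+H)$ with $\Dt u\in L^2_{loc}((0,\infty),H)$ is a variational solution of \eqref{1.main} if, for almost all $t>0$, we have $u=u(t)\in c+V$, $E(u)<\infty$ and
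\begin{equation}\label{1.vi}
(\Dt u,u-w)_H+a(u,u-w)+\Psi(u)\le\Psi(w)\quad\text{for all }w\in c+V.
\end{equation}
\end{definition}

Expanding $a(u-w,u-w)$ shows that \eqref{1.vi} is equivalent to
\begin{equation}\label{1.evi}
(\Dt u,u-w)_H+\frac12a(u-w,u-w)+E(u)\le E(w).
\end{equation}
Well-posedness follows from the classical theory of gradient flows.

\begin{proposition}\label{Prop.wp}
Under assumption \eqref{1.FG}, each $u_0\in\Phi_c$ is the initial value of exactly one variational solution $u(t)=:S(t)u_0$, and $S(t)$ is a semigroup on $\Phi_c$. The function $E(u(t))$ is locally absolutely continuous for $t>0$ and
\begin{equation}\label{1.en}
\frac d{dt}E(u)=-\|\Dt u\|_H^2.
\end{equation}
The difference $v$ of any two solutions satisfies, for almost all $t>0$,
\begin{equation}\label{1.dif}
\frac12\frac d{dt}\|v\|_H^2+a(v,v)\le0.
\end{equation}
In particular,
\begin{equation}\label{1.lip}
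\|v(t)\|_H\le e^{K(t-s)}\|v(s)\|_H,\quad t\ge s\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Testing \eqref{1.vi} for each of two solutions with the other one and adding, we obtain \eqref{1.dif}. This gives \eqref{1.lip} and uniqueness.

For existence, we use the following result (see \cite[Chapter III, Theorems 3.6 and 3.17]{Br}). Let $\phi$ be a proper convex lower semicontinuous function on $H$, let $K\ge0$ and let $v_0$ lie in the closure of $\{\phi<\infty\}$. Then there is $v\in C([0,\infty),H)$ with $v(0)=v_0$ and $\Dt v\in L^2_{loc}((0,\infty),H)$ such that $Kv-\Dt v\in\partial\phi(v)$ almost everywhere. Moreover, $\phi(v(t))$ is locally absolutely continuous for $t>0$, with derivative $(Kv-\Dt v,\Dt v)_H$.

We take $\phi(v):=E(c+v)+\frac K2\|v\|_H^2$ on $V$ and $\phi:=+\infty$ on $H\setminus V$. On $V$, this is the sum of a convex function and of $\frac12a_K(v,v)$, where $a_K:=a+K(\cdot,\cdot)_H\ge0$. Its sublevel sets are bounded in $V$ by \eqref{1.coer}, and they are weakly closed in $V$ by compactness and the Fatou lemma. Thus, $\phi$ is convex and lower semicontinuous on $H$.

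Let $u_0\in\Phi_c$ and let $u_j$ be smooth approximations of $u_0$ with $|u_j|\le1$. For fixed $s\in(0,1)$ and large $j$, the function $c+(1-s)(u_j-\langle u_j\rangle)$ takes its values in a compact subset of $(-1,1)$, so that it has finite energy. Letting $j\to\infty$ and $s\to0$, we see that the closure of $\{\phi<\infty\}$ is $\Phi_c-c$.

Let $v$ be the solution given by the quoted result for $v_0=u_0-c$. We test the inclusion with $v+s(z-v)$, $z\in V$, use
$$
\phi(v+s(z-v))\le(1-s)\phi(v)+s\phi(z)-\frac{s(1-s)}2a_K(z-v,z-v),
$$
divide by $s$ and let $s\to0$. This yields
$$
(\Dt v-Kv,v-z)_H+\frac12a_K(v-z,v-z)+\phi(v)\le\phi(z).
$$
The terms containing $K$ cancel and we are left with \eqref{1.evi} for $u=c+v$ and $w=c+z$. The formula for the derivative of $\phi(v)$ is \eqref{1.en}.
\end{proof}

\begin{lemma}\label{Lem.uni}
There is a uniform constant $C$ such that every variational solution satisfies
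\begin{equation}\label{1.uni}
\|u(t)-c\|_V^2+\int_\Omega F(u(t))\,dx+\int_\Gamma G(u(t))\,dS\le C,\qquad\|\Dt u(t)\|_H\le C,
\end{equation}
for all, respectively almost all, $t\ge1$.
\end{lemma}

\begin{proof}
The choice $w=c$ in \eqref{1.evi} gives
$$
\frac12\frac d{dt}\|u-c\|_H^2+E(u)\le E(c)+\frac K2\|u-c\|_H^2\le C.
$$
We integrate over $(0,1/2)$. As $E(u(t))$ is nonincreasing, we find $E(u(1/2))\le C$. By \eqref{1.coer} and \eqref{1.en}, the first estimate follows, together with $\int_{1/2}^\infty\|\Dt u\|_H^2\,dt\le C$. Applying \eqref{1.lip} to $u$ and its time shifts, we get $\|\Dt u(t)\|_H\le e^{K(t-s)}\|\Dt u(s)\|_H$ at all points of differentiability $s<t$. It suffices to square this and integrate over $s\in(t-1/2,t)$.
\end{proof}

\begin{remark}\label{Rem.MZ}
Let us check that the semigroup of \cite{MZ} is one of ours. There, $\sigma=\kappa=1$, the bulk nonlinearity is $f(z)-\lambda z$, with $f$ continuous and nondecreasing on $(-1,1)$ and $f(0)=0$, and the surface nonlinearity is $g\in C^2([-1,1])$. We choose $\ell\ge0$ such that $g'\ge-\ell$ and set, for $|z|\le1$,
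$$
F(z):=\int_0^zf(s)\,ds,\quad G(z):=\int_0^z(g(s)+\ell s)\,ds+\text{const}
$$
(a negative $\lambda$ is absorbed into $F$). A solution in the sense of \cite[Definition 3.1]{MZ} has the regularity required in Definition \ref{Def.var}. For almost all $t$, it satisfies $f(u)\in L^1(\Omega)$ and
$$
(\Dt u,u-w)_H+a_0(w,u-w)+(f(w)+h_1,u-w)_\Omega+(g(u)-h_2,u-w)_\Gamma\le L\|u-w\|_{-1}^2
$$
for all $w\in c+V$ with $f(w)\in L^1(\Omega)$. Here, $L$ is a constant and $a_0$ is the form \eqref{1.a} with $\ell=0$. We replace $w$ by $u+s(w-u)$, divide by $s$ and let $s\to0$, the term with $f$ being dominated by $2(|f(u)|+|f(w)|)$. The convexity of $F$ and $G$ then gives \eqref{1.vi} for these $w$. Any other $w$ of finite energy is reached by testing with $(1-s)w+sc$, using the convexity of $\Psi$ and letting $s\to0$. By uniqueness, the two semigroups coincide.
\end{remark}

\section{Additional regularity: uniform H\"older continuity}\label{s3}

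This section is not needed for the dimension estimates in $H$. It serves to transfer them to the uniform metric, in which the result of \cite{MZ} is stated. We assume here that
\begin{equation}\label{2.ass}
d\le3\quad\text{and}\quad\text{either }\kappa>0\text{ or }\sigma=\ell=0,\ h_2=0.
\end{equation}
As in \cite{MZ}, we estimate the gradient of the tangential derivatives. Since the potentials cannot be differentiated, we use difference quotients at the level of the energy (compare with \cite{Sa}), taken along flows which preserve the mass.

\begin{proposition}\label{Prop.hol}
Let \eqref{1.FG} and \eqref{2.ass} hold and let $0<\alpha<1/2$. Then every variational solution satisfies $\|u(t)\|_{C^\alpha(\overline\Omega)}\le C$ for $t\ge1$, with a uniform constant $C$.
\end{proposition}

\begin{proof}
By continuity in $H$, it is enough to consider $u=u(t)$ at a time $t\ge1$ for which \eqref{1.evi} and \eqref{1.uni} hold. Let $X$ be a smooth divergence-free vector field on $\overline\Omega$ which is tangent to $\Gamma$, and let $\varphi_s$, $|s|\le1$, be its flow. We put $u_s:=u\circ\varphi_s$ and $v_s:=u_s-u$. Since $\varphi_s$ preserves the volume, $u_s\in c+V$.

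Let $E_0$ be the energy without the terms containing $h_1$ and $h_2$. A change of variables gives
\begin{multline*}
E_0(u_s)=\int_\Omega\Big(\frac12Q_s\nabla u\cdot\nabla u+F(u)-\frac\lambda2u^2\Big)dx\\
+\int_\Gamma\Big(\frac\kappa2Q^\Gamma_s\nabla_\Gamma u\cdot\nabla_\Gamma u+G(u)-\frac\ell2u^2\Big)J_s\,dS,
\end{multline*}
where $Q_s$, $Q_s^\Gamma$ and $J_s$ are smooth in $(s,x)$ and independent of $u$. Therefore, by \eqref{1.uni},
$$
E_0(u_s)+E_0(u_{-s})-2E_0(u)\le Cs^2.
$$
Adding the inequalities \eqref{1.evi} for $w=u_s$ and $w=u_{-s}$, we obtain
\begin{multline}\label{2.sum}
\frac12a(v_s,v_s)+\frac12a(v_{-s},v_{-s})\\
\le Cs^2+(h_1+A\Dt u,v_s+v_{-s})_\Omega+(\sigma\Dt\psi-h_2,v_s+v_{-s})_\Gamma.
\end{multline}
Now $v_s+v_{-s}=v_s-v_s\circ\varphi_{-s}$ and, for $z$ in $H^1(\Omega)$ and $H^1(\Gamma)$, respectively,
$$
\|z\circ\varphi_s-z\|_\Omega\le C|s|\,\|\nabla z\|_\Omega,\quad\|z\circ\varphi_s-z\|_\Gamma\le C|s|\,\|\nabla_\Gamma z\|_\Gamma.
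$$
We use these estimates with $z=v_s$ in the right-hand side of \eqref{2.sum} and with $z=u$ in the terms with $\lambda$ and $\ell$ in its left-hand side. If $\kappa=0$, there are no boundary terms, by \eqref{2.ass}. In view of \eqref{1.uni}, we find $\|v_s\|_V^2\le Cs^2+C|s|\,\|v_s\|_V$. Hence $\|v_s\|_V\le C|s|$ and, in the limit $s\to0$,
\begin{equation}\label{2.X}
\|X\cdot\nabla u\|_{H^1(\Omega)}\le C.
\end{equation}

Near a point of $\Gamma$, we have $\Omega=\{x_d>\zeta(x')\}$ after a rotation, and we use the volume-preserving coordinates $y=(x',x_d-\zeta(x'))$. Near an interior point, we take $y=x$. Let $\chi$ be a cut-off function supported in the chart and equal to $1$ near the point. The fields
$$
X_k:=\partial_{y_d}(y_d\chi)\,\partial_{y_k}-\partial_{y_k}(y_d\chi)\,\partial_{y_d},\quad k<d,
$$
are divergence-free and tangent to $\Gamma$, and $X_k=\partial_{y_k}$ near the point. We multiply $u$ by a cut-off function with smaller support and, in a boundary chart, extend the product evenly in $y_d$. By \eqref{1.uni} and \eqref{2.X}, the resulting function $U$ and its derivatives $\partial_{y_k}U$, $k<d$, are bounded in $H^1(\R^d)$. The Cauchy-Schwarz inequality gives
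$$
\Big(\int_{\R^d}(1+|\xi|)^\alpha|\widehat U(\xi)|\,d\xi\Big)^2\le C\int_{\R^d}\frac{(1+|\xi|)^{2\alpha-2}}{(1+|\xi'|)^2}\,d\xi\le C\int_{\R^{d-1}}(1+|\xi'|)^{2\alpha-3}\,d\xi'.
$$
The last integral is finite, as $\alpha<1/2$ and $d\le3$. Thus, $U$ is bounded in $C^\alpha(\R^d)$, and finitely many charts cover $\overline\Omega$.
\end{proof}

Let $\mathbb B_c$ be the closure of $S(1)\Phi_c$ in $c+H$. By Lemma \ref{Lem.uni}, this set is always bounded in $c+V$ and therefore compact. Under assumption \eqref{2.ass}, it is also bounded in $C^\alpha(\overline\Omega)$. Interpolating between $L^2$ and $C^\alpha$ and using \eqref{1.int}, we then have
\begin{equation}\label{2.int}
\|u_1-u_2\|_{C(\overline\Omega)}\le C\|u_1-u_2\|_H^{\vartheta},\quad u_1,u_2\in\mathbb B_c,\quad\vartheta:=\frac\alpha{2\alpha+d}.
\end{equation}

\section{The covering estimate: a trace formula without differentiability}\label{s4}

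In this section, $H$ is any real Hilbert space with an orthonormal basis $\{e_k\}_{k\ge1}$. We are given numbers $\nu_1\le\nu_2\le\dots\to+\infty$ and write $a(v,v):=\sum_k\nu_k(v,e_k)_H^2\in(-\infty,+\infty]$. We set
\begin{equation}\label{3.Sigma}
\Sigma(\gamma):=\sum_k(\gamma-\nu_k)_+,\quad\gamma>0.
\end{equation}
The number $D$ defined in \eqref{0.KY} satisfies
\begin{equation}\label{3.D}
D=\min_{\gamma>0}\frac{\Sigma(\gamma)}\gamma.
\end{equation}
Indeed, $\nu_{q+1}>0$ and $s:=D-q\in[0,1)$ by the choice of $q$. Hence $\Sigma(\gamma)\ge\sum_{k\le q}(\gamma-\nu_k)+s(\gamma-\nu_{q+1})=D\gamma$, with equality for $\gamma=\nu_{q+1}$.

Our substitute for the volume is the following quantity. Given a configuration $x=(x_1,\dots,x_M)$ of $M$ points in $\R^m$, let
\begin{equation}\label{3.I}
\rho_i(y):=\frac{e^{-|y-x_i|^2/2}}{(2\pi)^{m/2}},\quad\rho:=\frac1M\sum_i\rho_i,\quad I(x):=\frac1M\sum_i\int_{\R^m}\rho_i\ln\frac{\rho_i}\rho\,dy.
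\end{equation}
This is the mutual information between a randomly chosen point of the configuration and its observation in Gaussian noise. Roughly speaking, $e^{I(x)}$ counts the points which can be told apart at unit resolution. It is essential that none of the bounds below depends on $m$.

\begin{lemma}\label{Lem.I}
The function $I$ is of class $C^1$ and has the following properties.

1) $I(x)\le\frac12\max_{i,j}|x_i-x_j|^2$.

2) If $|x_i-x_j|^2\ge8\ln M$ for all $i\ne j$, then $I(x)\ge\ln M-\ln4$.

3) There are weights $\omega_{ij}=\omega_{ij}(x)\ge0$ with $\sum_{i,j}\omega_{ij}=1$ such that, along every absolutely continuous curve $x(t)$ and for almost all $t$,
\begin{equation}\label{3.der}
\frac d{dt}I(x)=\frac12\sum_{i,j}\omega_{ij}\,(x_i-x_j)\cdot(\dot x_i-\dot x_j).
\end{equation}

4) For every unit vector $e\in\R^m$, these weights satisfy
\begin{equation}\label{3.var}
\frac12\sum_{i,j}\omega_{ij}\,\big((x_i-x_j)\cdot e\big)^2\le1.
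\end{equation}
\end{lemma}

The elementary proof is given in the Appendix. The next theorem is the key step of the paper.

\begin{theorem}\label{Th.cov}
Let $T,r>0$ and let $\mathcal U\subset C([0,T],H)$ be a family of curves which belong to $W^{1,1}((s,T),H)$ for all $s\in(0,T)$. Assume that the difference $v$ of any two of them satisfies
\begin{equation}\label{3.ass}
\|v(0)\|_H\le r,\qquad\frac12\frac d{dt}\|v\|_H^2+a(v,v)\le0\quad\text{almost everywhere on }(0,T).
\end{equation}
Then, for every $\gamma>0$, the set $\mathcal U(T):=\{u(T):u\in\mathcal U\}$ can be covered by at most $8e^{\Sigma(\gamma)T}$ closed balls with centers in $\mathcal U(T)$ and radius
$$
r_T:=5r\sqrt{1+\Sigma(\gamma)T}\;e^{-\gamma T}.
$$
\end{theorem}

\begin{proof}
We write $\Sigma=\Sigma(\gamma)$ and let $M$ be the smallest integer such that
\begin{equation}\label{3.M}
M>4e^{1/2+\Sigma T}.
\end{equation}
Then $M\le8e^{\Sigma T}$ and $8\ln M<25(1+\Sigma T)$. It suffices to show that $\mathcal U(T)$ does not contain $M$ points at mutual distances greater than $r_T$, since a maximal subset with such distances then provides the centers.

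Suppose that $u_1(T),\dots,u_M(T)$ are such points, with $u_i\in\mathcal U$. We rescale the curves by setting
$$
z_i(t):=r^{-1}e^{\gamma t}u_i(t),\quad z_{ij}:=z_i-z_j.
$$
Then $\|z_{ij}(0)\|_H\le1$, and $\|z_{ij}(T)\|_H^2>8\ln M$ for $i\ne j$. Let $P_m$ be the orthogonal projection onto the span of $e_1,\dots,e_m$, which we identify with $\R^m$. We take $m$ so large that $\nu_{m+1}\ge\gamma$ and $\|P_mz_{ij}(T)\|_H^2\ge8\ln M$ for $i\ne j$. By \eqref{3.ass},
\begin{equation}\label{3.pair}
(z_{ij},\Dt z_{ij})_H\le\sum_k(\gamma-\nu_k)(z_{ij},e_k)_H^2\le\sum_{k\le m}(\gamma-\nu_k)_+(z_{ij},e_k)_H^2.
\end{equation}

We apply Lemma \ref{Lem.I} to the points $x_i(t):=P_mz_i(t)$. Let
$$
\eb_m(t):=\max_{i,j}\|(1-P_m)z_{ij}(t)\|_H\|\Dt z_{ij}(t)\|_H.
$$
Using \eqref{3.der}, then \eqref{3.pair} together with $\omega_{ij}\ge0$, and finally \eqref{3.var} with $e=e_k$, we obtain
\begin{align*}
\frac d{dt}I(x(t))&=\frac12\sum_{i,j}\omega_{ij}(P_mz_{ij},\Dt z_{ij})_H
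\le\frac12\sum_{i,j}\omega_{ij}(z_{ij},\Dt z_{ij})_H+\eb_m(t)\\
&\le\sum_{k\le m}(\gamma-\nu_k)_+\cdot\frac12\sum_{i,j}\omega_{ij}(z_{ij},e_k)_H^2+\eb_m(t)\le\Sigma+\eb_m(t).
\end{align*}
We integrate over $(s,T)$, $0<s<T$, and use the first two assertions of the lemma:
$$
\ln M-\ln4\le\frac12\max_{i,j}\|z_{ij}(s)\|_H^2+\Sigma T+\int_s^T\eb_m(t)\,dt.
$$
The last integral tends to zero as $m\to\infty$, by dominated convergence. Letting then $s\to0$, we arrive at $\ln M\le\ln4+\frac12+\Sigma T$, which contradicts \eqref{3.M}.
\end{proof}

The fractal dimension of a set $Y$ is
$$
\dim_f(Y,H):=\limsup_{\eb\to0}\frac{\ln\mathcal N_\eb(Y)}{\ln(1/\eb)},
$$
where $\mathcal N_\eb(Y)$ is the least number of closed $\eb$-balls which cover $Y$. By the monotonicity of $\mathcal N_\eb$, it can be computed along any sequence $\eb_j\to0$ such that $\ln\eb_{j+1}/\ln\eb_j\to1$.

\begin{corollary}\label{Cor.KY}
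Let $\A\subset H$ be a bounded set which is strictly invariant under a semigroup. Assume that the trajectories in $\A$ have the regularity required in Theorem \ref{Th.cov} for all $T$ and that their differences satisfy \eqref{0.dif}. Then $\dim_f(\A,H)\le D$.
\end{corollary}

\begin{proof}
For the family $\mathcal U$ of these trajectories, $\mathcal U(T)=\A$ for every $T$. Since $T^{-1}\ln(1/r_T)\to\gamma$ as $T\to\infty$, the theorem gives $\dim_f(\A,H)\le\Sigma(\gamma)/\gamma$. We conclude by \eqref{3.D}.
\end{proof}

\begin{remark}
The exponent $\Sigma(\gamma)$ in Theorem \ref{Th.cov} cannot be lowered. The linear flow generated by $a$ maps the unit ball onto an ellipsoid with semiaxes $e^{-\nu_kT}$. A comparison of volumes shows that, up to a power of $T$, at least $e^{\Sigma(\gamma)T}$ balls of radius $r_T$ are needed to cover it.
\end{remark}

\section{Long-time behavior: exponential attractors and the deep quench limit}\label{s5}

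We return to the semigroup $S(t)$ on $\Phi_c$, with the metric of $H$. From now on, $D$ and $\Sigma(\gamma)$ are computed from the eigenvalues \eqref{1.eig}, so that they do not depend on $F$, $G$, $h_1$, $h_2$ and $c$.

We write $\dist_H(Y,Z):=\sup_{y\in Y}\inf_{z\in Z}\|y-z\|_H$ and denote by $\dist_H^{sym}$ the symmetric Hausdorff distance. The {\it global attractor} is the compact set $\A_c\subset\Phi_c$ such that $S(t)\A_c=\A_c$ for $t\ge0$ and $\dist_H(S(t)\Phi_c,\A_c)\to0$ as $t\to\infty$. An {\it exponential attractor} (see \cite{EFNT}) is a compact set $\M\subset\Phi_c$ of finite fractal dimension such that $S(t)\M\subset\M$ for $t\ge0$ and $\dist_H(S(t)\Phi_c,\M)$ decays exponentially.

\begin{theorem}\label{Th.main}
Let $d\ge2$, $\lambda,\ell,\sigma,\kappa\ge0$, $c\in(-1,1)$, $h_1\in L^2(\Omega)$ and $h_2\in L^2(\Gamma)$, and let $F$ and $G$ satisfy \eqref{1.FG}.

1) The semigroup $S(t)$ has a global attractor $\A_c$, and
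\begin{equation}\label{4.dimA}
\dim_f(\A_c,H)\le D=q+\frac{|\nu_1+\dots+\nu_q|}{\nu_{q+1}}.
\end{equation}

2) For every $\gamma>0$, it has an exponential attractor $\M\subset\mathbb B_c$ such that
\begin{equation}\label{4.dimM}
\dim_f(\M,H)\le1+\frac{\Sigma(\gamma)}\gamma,\qquad\dist_H(S(t)\Phi_c,\M)\le C\sqrt{1+t}\;e^{-\gamma t},\quad t\ge0,
\end{equation}
with a uniform constant $C$. For $\gamma=\nu_{q+1}$, the bound on the dimension equals $D+1$.

3) If \eqref{2.ass} holds, then $\M$ is bounded in $C^\alpha(\overline\Omega)$ for every $\alpha<1/2$ and is also an exponential attractor in the metric of $L^\infty(\Omega)\times L^\infty(\Gamma)$, with uniform bounds on its dimension and on the attraction.
\end{theorem}

\begin{proof}
The maps $S(t)$ are continuous by \eqref{1.lip} and $\mathbb B_c$ is a compact absorbing set. Hence, the global attractor exists (see \cite[Chapter I]{T}). Estimate \eqref{4.dimA} follows from \eqref{1.dif} and Corollary \ref{Cor.KY}, after a translation by $c$.

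We now apply Theorem \ref{Th.cov} to all trajectories, with $T=j\in\{1,2,\dots\}$. It provides finite sets $Z_j\subset\Phi_c$ such that
\begin{equation}\label{4.net}
\#Z_j\le C_0e^{bj},\qquad\dist_H(S(j)\Phi_c,S(j)Z_j)\le\eb_j:=C_0\sqrt j\,e^{-\gamma j},
\end{equation}
where $b=\Sigma(\gamma)$ and $C_0\ge1$ is uniform. We define
\begin{equation}\label{4.M}
\M:=\overline{\{S(t)z:\ i\ge1,\ z\in Z_i,\ t\ge i\}}.
\end{equation}
This is a closed subset of $\mathbb B_c$, so it is compact, and $S(t)\M\subset\M$ by continuity. If $t\in[j,j+1]$, then $S(t)Z_j\subset\M$, and \eqref{1.lip} and \eqref{4.net} give $\dist_H(S(t)\Phi_c,\M)\le e^K\eb_j$. Since $\Phi_c$ is bounded, this proves the attraction estimate for all $t\ge0$.

To estimate the dimension, we fix $j$ and consider a point $S(t)z$ with $z\in Z_i$ and $t\ge i$. If $t\ge j$, it belongs to $S(j)\Phi_c$, which is covered by $C_0e^{bj}$ balls of radius $\eb_j$. If $t<j$, it lies on one of the arcs
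$$
\{S(\tau)z:\ 1\le\tau\le j\},\quad z\in Z_1\cup\dots\cup Z_{j-1}.
$$
There are at most $C_0je^{bj}$ such arcs, and each has length at most $Cj$ by \eqref{1.uni}. A finite union of closed balls is closed, so that
$$
\mathcal N_{\eb_j}(\M)\le C_0e^{bj}+C_0je^{bj}\big(1+Cj\eb_j^{-1}\big)\le Cj^2e^{(b+\gamma)j}.
$$
Letting $j\to\infty$, we obtain
\begin{equation}\label{4.b}
\dim_f(\M,H)\le1+\frac b\gamma,
\end{equation}
which completes the proof of \eqref{4.dimM}.

Finally, under \eqref{2.ass}, the sets $\M$ and $S(t)\Phi_c$, $t\ge1$, lie in $\mathbb B_c$, where Proposition \ref{Prop.hol} and \eqref{2.int} apply. Passing to the uniform metric thus multiplies the bound on the dimension by $1/\vartheta$ and the rate of attraction by $\vartheta$.
\end{proof}

By Remark \ref{Rem.MZ}, the third assertion contains \cite[Theorem 5.2]{MZ}.

We next let the potentials vary. The known construction of H\"older continuous families of exponential attractors (see \cite{EMZ}) rests on a smoothing property, which we do not have. We use instead the same sets $Z_j$ for all values of the parameter.

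\begin{theorem}\label{Th.rob}
Let the potentials $F_\theta$ and $G_\theta$, $\theta\in[0,1]$, satisfy \eqref{1.FG} and \eqref{1.B} with a common constant $B$, and assume that
\begin{equation}\label{4.fam}
F_\theta\le F_{\theta'}+B|\theta-\theta'|,\quad G_\theta\le G_{\theta'}+B|\theta-\theta'|,\quad\theta,\theta'\in[0,1].
\end{equation}
Then, for every $\gamma>0$, the corresponding semigroups $S_\theta(t)$ have exponential attractors $\M_\theta$ such that
$$
\dim_f(\M_\theta,H)\le3+\frac{\Sigma(\gamma)+2K}\gamma,\qquad\dist_H(S_\theta(t)\Phi_c,\M_\theta)\le C\sqrt{1+t}\;e^{-\gamma t}
$$
and, for every $0<\beta<\frac\gamma{2(\gamma+K)}$,
\begin{equation}\label{4.hol}
\dist_H^{sym}(\M_\theta,\M_{\theta'})\le C|\theta-\theta'|^\beta,\quad\theta,\theta'\in[0,1].
\end{equation}
The constants $C$ are uniform.
\end{theorem}

\begin{proof}
Let $u(t)=S_\theta(t)z$ and $u'(t)=S_{\theta'}(t)z$, where $z\in\Phi_c$, and let $v=u-u'$. We test \eqref{1.evi} for each solution with the other one and add. By \eqref{4.fam},
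$$
\frac12\frac d{dt}\|v\|_H^2+a(v,v)\le E_\theta(u')-E_{\theta'}(u')+E_{\theta'}(u)-E_\theta(u)\le C|\theta-\theta'|.
$$
The Gronwall lemma yields
\begin{equation}\label{4.close}
\|S_\theta(t)z-S_{\theta'}(t)z\|_H\le C\sqrt t\,e^{Kt}|\theta-\theta'|^{1/2}.
\end{equation}

For each $j\ge1$, we choose an $e^{-2(K+\gamma)j}$-net $\Theta_j$ of $[0,1]$ with at most $2e^{2(K+\gamma)j}$ points. Let $Z_j$ be the union, over $\theta\in\Theta_j$, of the sets \eqref{4.net} constructed for $S_\theta$. By \eqref{4.close}, replacing an arbitrary $\theta$ by the nearest point of $\Theta_j$ moves $S_\theta(j)z$ by at most $C\sqrt j\,e^{-\gamma j}$. Therefore, after increasing $C_0$, the new sets $Z_j$ satisfy \eqref{4.net} for all the semigroups $S_\theta$ at once, with $b=\Sigma(\gamma)+2K+2\gamma$. We define $\M_\theta$ by \eqref{4.M} with $S=S_\theta$. The attraction estimate and \eqref{4.b} hold as before, which gives the first two assertions.

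To prove \eqref{4.hol}, we fix $j$ and consider a point $S_\theta(t)z$ with $z\in Z_i$ and $t\ge i$. If $t\le j$, we compare it with $S_{\theta'}(t)z\in\M_{\theta'}$. If $t>j$, it lies within $\eb_j$ of some $S_\theta(j)z'$ with $z'\in Z_j$, and we compare it with $S_{\theta'}(j)z'\in\M_{\theta'}$. By \eqref{4.close} and symmetry,
$$
\dist_H^{sym}(\M_\theta,\M_{\theta'})\le C\sqrt j\,\big(e^{-\gamma j}+e^{Kj}|\theta-\theta'|^{1/2}\big).
$$
For $\theta\ne\theta'$, it remains to take the smallest $j\ge1$ such that $e^{-2(K+\gamma)j}\le|\theta-\theta'|$.
\end{proof}

\begin{remark}
The potentials \eqref{0.log} satisfy \eqref{4.fam} as soon as $B\ge2\ln2$, and $F_0$ is the obstacle potential. Thus, Theorem \ref{Th.rob} covers the deep quench limit. Any exponent $\beta<1/2$ can be reached by taking $\gamma$ large, at the price of a larger dimension.
\end{remark}

\section{Upper and lower bounds in terms of the parameters}\label{s6}

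It remains to estimate $D$, which is a linear spectral problem. Let $\eta_1\le\eta_2\le\dots$ be the positive Neumann eigenvalues of $-\Delta$ in $\Omega$. We denote by $N_S(\tau)$ and $N_\Gamma(\tau)$ the numbers of eigenvalues smaller than $\tau$ of the Dirichlet-to-Neumann operator and of $-\Delta_\Gamma$, respectively. We use the Weyl laws
\begin{equation}\label{5.weyl}
\#\{k:\eta_k<\tau\}\sim W_d|\Omega|\tau^{d/2},\quad N_S(\tau)\sim N_\Gamma(\tau^2)\sim W_{d-1}|\Gamma|\tau^{d-1},\quad\tau\to\infty,
\end{equation}
the first of which also holds for the Dirichlet eigenvalues (for $N_S$, see \cite{GP}).

\begin{lemma}\label{Lem.spec}
Let $\sigma>0$, $\gamma>0$ and $\eb\in(0,1)$. Then
\begin{equation}\label{5.spec}
\Sigma(\gamma)\le\sum_k\big(\gamma+\lambda\eta_k-(1-\eb)\eta_k^2\big)_++\Big(\gamma+\frac\ell\sigma\Big)N_*,
\end{equation}
where one may take $N_*=N_S((\ell+\sigma\gamma)/\eb)$ or, if $\kappa>0$, $N_*=N_\Gamma((\ell+\sigma\gamma)/\kappa)$. If $\sigma=\ell=0$, then \eqref{5.spec} holds without the last term.
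\end{lemma}

\begin{proof}
For $s\le\gamma$ and $v\in V$, we write
\begin{multline*}
a(v,v)-s\|v\|_H^2=\big[(1-\eb)\|\nabla v\|_\Omega^2-\lambda\|v\|_\Omega^2-s\|v\|_{-1}^2\big]\\
+\big[\eb\|\nabla v\|_\Omega^2+\kappa\|\nabla_\Gamma v\|_\Gamma^2-(\ell+\sigma s)\|v\|_\Gamma^2\big].
\end{multline*}
The first bracket is nonnegative if $v$ is orthogonal to the Neumann eigenfunctions with $(1-\eb)\eta_k^2-\lambda\eta_k<s$. The second one is always nonnegative if $\ell+\sigma s\le0$. Otherwise, it is nonnegative if $v|_\Gamma$ is orthogonal to the $N_*$ boundary eigenfunctions counted in the statement; for the first choice of $N_*$, this uses the Dirichlet principle. By the min-max principle,
$$
\#\{k:\nu_k<s\}\le\#\{k:(1-\eb)\eta_k^2-\lambda\eta_k<s\}+N_*\mathbf 1_{\{\ell+\sigma s>0\}}.
$$
Integration over $s\in(-\infty,\gamma)$ gives \eqref{5.spec}.
\end{proof}

\begin{theorem}\label{Th.up}
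1) Let $\Omega=R\Omega_0$ and let $\Omega_0$, $\lambda>0$, $\ell$, $\sigma$ and $\kappa$ be fixed, with $\sigma>0$ or $\ell=0$. Then
\begin{equation}\label{5.large}
\limsup_{R\to\infty}\frac D{|\Omega|}\le\Big(\frac{d+4}{d+2}\Big)^{d/2}W_d\lambda^{d/2}.
\end{equation}

2) Let $d=3$ and $\sigma=\kappa=1$, as in \cite{MZ}. Then, with $C$ depending only on $\Omega$,
\begin{equation}\label{5.3d}
D\le C(1+\lambda^{7/4}+\ell).
\end{equation}
\end{theorem}

\begin{proof}
1) The dilation divides the Neumann eigenvalues by $R^2$ and those of the Dirichlet-to-Neumann operator by $R$. For fixed $\gamma$ and $\eb$, the last term in \eqref{5.spec} is therefore $O(R^{d-1})$. Using \eqref{5.weyl} in the sum and then letting $\eb\to0$, we find
$$
\limsup_{R\to\infty}\frac{\Sigma(\gamma)}{|\Omega|}\le(2\pi)^{-d}\int_{\R^d}(\gamma+\lambda|\xi|^2-|\xi|^4)_+\,d\xi.
$$
We take $\Lambda:=\frac{d+4}{d+2}\lambda$ and $\gamma:=\Lambda^2-\lambda\Lambda>0$. The integrand is then positive exactly on the ball $|\xi|^2<\Lambda$, over which $\lambda|\xi|^2-|\xi|^4$ has zero integral. So the right-hand side equals $\gamma W_d\Lambda^{d/2}$, and \eqref{5.large} follows from \eqref{3.D}.

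2) We take $\eb=1/2$ and $\gamma=1+\lambda^{7/4}+\ell$. In the sum in \eqref{5.spec}, there are at most $C\lambda^{3/2}$ terms with $\eta_k\le4\lambda$, each bounded by $\gamma+\lambda^2/2$. The other terms are bounded by $(\gamma-\eta_k^2/4)_+$ and contribute at most $C\gamma^{7/4}$. Finally, $N_\Gamma(\ell+\gamma)\le C\gamma$. Altogether,
$$
\Sigma(\gamma)\le C(\gamma\lambda^{3/2}+\lambda^{7/2}+\gamma^2)\le C\gamma^2,
$$
and \eqref{3.D} gives \eqref{5.3d}.
\end{proof}

The lower bounds come from the usual unstable set argument (see \cite{T}), which is elementary for potentials that are flat near the origin. These include the obstacle potential, as well as some of the potentials admitted in \cite{MZ}.

\begin{proposition}\label{Prop.low}
Let $c=0$, $h_1=0$ and $h_2=0$, and let $F$ and $G$ satisfy \eqref{1.FG} and vanish near zero. Then
$$
\dim_f(\A_0,H)\ge q_0:=\#\{k:\nu_k\le0\}.
$$
In the two situations of Theorem \ref{Th.up}, we have, respectively,
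\begin{equation}\label{5.low}
\liminf_{R\to\infty}\frac{q_0}{|\Omega|}\ge W_d\lambda^{d/2}\qquad\text{and}\qquad q_0\ge C^{-1}(\lambda^{3/2}+\ell)-C.
\end{equation}
\end{proposition}

\begin{proof}
The eigenfunction $e_k$ is a weak solution of
$$
-\Delta e_k=\lambda e_k+\nu_kAe_k+\text{const}\ \text{ in }\Omega,\qquad-\kappa\Delta_\Gamma e_k+\partial_ne_k=(\ell+\sigma\nu_k)e_k\ \text{ on }\Gamma,
$$
and is smooth in $\overline\Omega$ by elliptic regularity. If the coefficients $\xi_k$ are small, the function
$$
u(t):=\sum_{k\le q_0}\xi_ke^{-\nu_kt}e_k,\quad t\le0,
$$
is therefore uniformly small, so that $\Psi(u(t))=0$. Since $(\Dt u,v)_H+a(u,v)=0$ for $v\in V$ and $\Psi\ge0$, it satisfies \eqref{1.vi}. Thus, $u(0)\in S(t)\Phi_0$ for all $t\ge0$, whence $u(0)\in\A_0$. This shows that $\A_0$ contains a ball of dimension $q_0$.

By the min-max principle, $q_0$ is at least the dimension of any subspace of $V$ on which $a(v,v)\le0$. This inequality holds on the span of the Dirichlet eigenfunctions with eigenvalues at most $\lambda$. If $\kappa=1$ and $\ell$ is large, it also holds on the span of the harmonic extensions of the eigenfunctions of $-\Delta_\Gamma$ with eigenvalues smaller than $\ell/2$. Indeed, there we have $\|\nabla_\Gamma v\|_\Gamma^2\le\frac\ell2\|v\|_\Gamma^2$ and
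$$
\|\nabla v\|_\Omega^2\le C\|v\|_{H^{1/2}(\Gamma)}^2\le C(1+\ell)^{1/2}\|v\|_\Gamma^2.
$$
In both cases, the condition $\langle v\rangle=0$ removes at most one dimension, and \eqref{5.low} follows from the Weyl laws.
\end{proof}

\begin{remark}
The ratio of the bounds in \eqref{5.large} and \eqref{5.low} is $(1+\frac2{d+2})^{d/2}<e$. No estimate valid for all potentials \eqref{1.FG} can thus improve \eqref{5.large} by more than this factor. For the Neumann problem, a rescaling gives the same two bounds when $\Omega$ is fixed and $\lambda\to\infty$. Estimate \eqref{5.3d} has the optimal order in $\ell$. Its exponent $7/4$ exceeds the exponent $3/2$ of the lower bound, and we do not know whether it can be lowered.
\end{remark}

\section{Appendix. Gaussian mixtures and two further applications}\label{sA}

We first prove Lemma \ref{Lem.I}. Its ingredients are known in information theory: see \cite{KT} for bounds by pairwise distances such as the first two assertions, and \cite{AL} and \cite{GSV} for the last two.

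\begin{proof}[Proof of Lemma \ref{Lem.I}]
All integrals are taken over $\R^m$.

1) By the Jensen inequality, $\int\rho\ln(\rho/\rho_1)\,dy\ge0$. Hence
$$
I(x)\le\frac1M\sum_i\int\rho_i\ln\frac{\rho_i}{\rho_1}\,dy=\frac1{2M}\sum_i|x_i-x_1|^2.
$$

2) We use $\sum_jb_j\le(\sum_j\sqrt{b_j})^2$ for $b_j\ge0$ and then the Jensen inequality:
$$
\ln M-I(x)=\frac1M\sum_i\int\rho_i\ln\Big(\sum_j\frac{\rho_j}{\rho_i}\Big)dy\le\frac2M\sum_i\ln\Big(\sum_j\int\sqrt{\rho_i\rho_j}\,dy\Big).
$$
Here, $\int\sqrt{\rho_i\rho_j}\,dy=e^{-|x_i-x_j|^2/8}$, which equals $1$ for $j=i$ and is at most $1/M$ otherwise. The right-hand side is thus at most $2\ln2$.

3) We have $I(x)=-\int\rho\ln\rho\,dy-\frac m2\ln(2\pi e)$. For $x$ in a bounded set, $|\ln\rho(y)|\le C(1+|y|^2)$, while the $\rho_i$ and their derivatives have Gaussian decay. This shows that $I\in C^1$ and justifies the differentiation under the integral and the integration by parts below. We set
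$$
p_i:=\frac{\rho_i}{M\rho},\qquad\omega_{ij}:=\int p_ip_j\rho\,dy.
$$
As $\sum_ip_i=1$, these weights are symmetric and nonnegative and their sum is $1$. Since $\nabla_{x_i}\rho=-\frac1M\nabla_y\rho_i$ and $\nabla_y\rho=\rho\sum_jp_j(x_j-y)$, we obtain
$$
\nabla_{x_i}I=\frac1M\int(1+\ln\rho)\nabla_y\rho_i\,dy=-\int p_i\nabla_y\rho\,dy=\sum_j\int p_ip_j(y-x_j)\rho\,dy.
$$
We write $y-x_j=(y-x_i)+(x_i-x_j)$. The first part contributes $\frac1M\int(y-x_i)\rho_i\,dy=0$. Therefore,
$$
\nabla_{x_i}I=\sum_j\omega_{ij}(x_i-x_j),
$$
and \eqref{3.der} follows from the chain rule and the symmetry of the weights.

4) For fixed $y$, the quantity $\frac12\sum_{i,j}p_ip_j((x_i-x_j)\cdot e)^2$ is the variance of the numbers $x_i\cdot e$ under the probabilities $p_i(y)$. It does not exceed their mean square deviation from $y\cdot e$. Multiplying by $\rho$ and integrating, we find
$$
\frac12\sum_{i,j}\omega_{ij}\big((x_i-x_j)\cdot e\big)^2\le\frac1M\sum_i\int\big((x_i-y)\cdot e\big)^2\rho_i\,dy=1,
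$$
which is \eqref{3.var}.
\end{proof}

We end with the two second-order problems mentioned in the Introduction. In both, $\lambda>0$, $H=L^2(\Omega)^N$ and $a(v,v)=\|\nabla v\|_\Omega^2-\lambda\|v\|_\Omega^2$ on $H^1_0(\Omega)^N$. The Dirichlet eigenvalues $\eta_k^D$ satisfy the Berezin-Li-Yau inequality $\sum_k(\Lambda-\eta_k^D)_+\le\frac2{d+2}W_d|\Omega|\Lambda^{1+d/2}$ for all $\Lambda>0$, see \cite{La}. Taking $\gamma=2\lambda/d$ and $\Lambda=\lambda+\gamma$ in \eqref{3.D}, we get
\begin{equation}\label{A.D}
D\le N\,W_d\,|\Omega|\Big(\frac{d+2}d\,\lambda\Big)^{d/2}.
\end{equation}

\begin{example}
Let $\mathcal K\subset\R^N$ be any closed bounded convex set containing zero, with indicator function $I_{\mathcal K}$, and consider
$$
\Dt u-\Delta u+\partial I_{\mathcal K}(u)\ni\lambda u,\quad u|_\Gamma=0.
$$
By \cite[Theorem 2.2]{SZ} and its proof, this problem generates a semigroup on the $\mathcal K$-valued functions, the differences of solutions satisfy \eqref{0.dif}, and $\|\Dt u(t)\|_\Omega+\|u(t)\|_{H^2(\Omega)}\le C(1+t^{-1})$. Nothing else was used in the proof of the first two assertions of Theorem \ref{Th.main}. Hence, the dimension of the global attractor is bounded by \eqref{A.D} and there is an exponential attractor of dimension at most $D+1$. The existence of an exponential attractor was proved in \cite{SZ} for smooth sets $\mathcal K$ and for simplices, and was expected there to hold in general.
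\end{example}

\begin{example}
Let $N=1$ and consider, under the assumptions of \cite{PPZ}, the problem
$$
\Dt u-\Delta u+\mathcal B(u)\ni f(u),\quad u|_\Gamma=0,
$$
where $\mathcal B$ is a coercive maximal monotone graph and $f$ is a bounded $C^1$-function with $f'\le\lambda$. A global attractor $\A$ is constructed in \cite{PPZ}. The solutions satisfy $\Dt u\in L^2_{loc}((0,\infty),H)$ by \cite[Theorem 3.6]{Br}, and their differences satisfy \eqref{0.dif} by monotonicity. Corollary \ref{Cor.KY} and \eqref{A.D} give
$$
\dim_f(\A,L^2(\Omega))\le W_d\,|\Omega|\Big(\frac{d+2}d\,\lambda\Big)^{d/2}.
$$
This replaces the bound of order $\lambda^d\ln^2\lambda$ from \cite{PPZ} by the order $\lambda^{d/2}$, which is the optimal one already for smooth nonlinearities.
\end{example}

\end{document}
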